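\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\WF}{W\!F}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\xislash}{{\not\!\xi}}
\newcommand{\nslash}{{\not\!\nabla}}

\begin{document}
\title{\bf Singularity structure of all correlation functions of the free
Dirac field\\ on a globally hyperbolic spacetime}
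\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the polarization set of every Wightman, time-ordered and mixed
correlation function of a free Dirac field in an arbitrary Hadamard state,
at every point of the cotangent bundle. Where no covector vanishes, the
fibre is spanned by products of two point polarizations and explicit contact
vertices. In four dimensions the vertices first appear in the time-ordered
six point function. The simplest case confirms Kratzert's expectation that
the polarization of the Feynman propagator is one-dimensional, also over
the diagonal. The results hold for operators of Dirac type in any dimension.
\end{abstract}

\section{Introduction}

The physically admissible states of a free quantum field on a curved
spacetime are the Hadamard states. By Radzikowski's theorem
\cite{radzikowski} they can be recognized from the wave front set of their
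two point function. For a field with several components one may also ask in
which directions of the fibre the singularities point. This information is
recorded by Dencker's polarization set \cite{dencker}.

Kratzert \cite{kratzert} computed the polarization set of the two point
function of the Dirac field in four dimensions. Each nontrivial fibre is the
line spanned by $\xislash$, parallel transported in the second argument.
Hollands \cite{hollands} derived the same form from the condition on the
wave front set. Both use unpublished work of Radzikowski. Kratzert expected
a similar result for the Feynman propagator, but left it open: over the
diagonal the field equation is inhomogeneous, and Dencker's propagation
theorem does not apply there.

The most general results known to us are those of Fewster \cite{fewster}.
He found the polarization sets of the retarded and advanced Green operators
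of any normally hyperbolic operator, including the diagonal, of their
difference, and of the commutator function of the Proca field. His general
corollary on composites with further operators, which is how the Dirac
equation enters, concerns the wave front set. For more than two points,
Sanders \cite{sanders} proved that the truncated functions of a Hadamard
state are smooth, which bounds the wave front sets; see also
\cite{fewster2}. We know of no computation of the polarization sets in this
case.

In this work we compute the polarization sets of all correlation functions
of the Dirac field, with any pattern of time ordering. The state need not be
quasi-free, the dimension is arbitrary, and gauge fields and matrix
potentials are allowed. No point of the cotangent bundle is excluded.
Kratzert's theorem and the statement he expected for the Feynman propagator
are the case of two points.

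Wick's theorem suggests that the polarization vectors are sums of tensor
products of two point polarizations. Where no covector vanishes, this turns
out to be true for Wightman functions but false for time-ordered functions.
When enough arguments meet at one lightlike covector, additional vectors
appear, built from minors of $\xislash$. To show that there are no others,
we derive microlocal Ward identities and solve them by classical invariant
theory. This argument takes the place of the propagation theorem over the
diagonals.

Section 2 introduces the field and its correlation functions. Section 3
provides the microlocal tools, namely a rule for tensor products and a
normal form of the propagators. The main result is stated and proved in
section 4, which also treats Bose fields. Section 5 describes what remains
open.

\section{Quantum field theory on curved spacetime}

\subsection{Geometric notions}

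Let $(\Mf,g)$ be a globally hyperbolic spacetime of dimension at least two
and signature $(+-\dots-)$. Densities are trivialized by the volume element.
For $\rho=(x,\xi)\in T^*\Mf\setminus\mathbf 0$ put
$q(\rho)=g^{\mu\nu}\xi_\mu\xi_\nu$. The set $\Nc=q^{-1}(0)$ splits into a
positive frequency half $\Nc^+$ and its negative $\Nc^-$. In the conventions
of \cite{kratzert}, $\Nc^+$ is the future directed half.

We write $\rho\sim\rho'$ if both points lie on one bicharacteristic, that
is, on one integral curve of the Hamiltonian vector field $H_q$ in $\Nc$.
As there are no closed causal curves, a bicharacteristic passes over a given
point of $\Mf$ at most once. With $\rho=(x,\xi)$ and $\rho'=(y,\eta)$ we set
\begin{align*}
 C^\pm&=\{(\rho,\rho')\,|\,\rho\sim\rho',\ \rho\in\Nc^\pm\},\\
 C_{\ret,\adv}&=\{\rho=\rho'\}\cup
   \{(\rho,\rho')\,|\,\rho\sim\rho',\ x\in J^\pm(y)\}.
\end{align*}
For a kernel on $\Mf\times\Mf$, the pair $(\rho,\rho')$ always stands for the
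covector $(x,\xi;y,-\eta)$. We identify operators with their kernels and
denote the kernel of the identity by $\delta$. We write $u\equiv v$ at a
point if that point is not in $\WF(u-v)$.

\subsection{The free Dirac field}

Let $E$ be a complex vector bundle of rank $N$ over $\Mf$. Let $P$ be a
first order differential operator on $E$ of Dirac type, which means that its
principal symbol satisfies $p^2=q\Eins$. We put $r=N/2$.

Choose a first order operator $\tilde P$ with principal symbol $-p$. Then
$P\tilde P$ is normally hyperbolic. It equals
$g^{\mu\nu}\nabla_\mu\nabla_\nu$ plus a potential for a unique connection
$\nabla$ on $E$, and it has Green operators $\Delta_{\ret}$ and
$\Delta_{\adv}$ \cite{bgp}. The Green operators of $P$ are
$S_{\ret,\adv}=\tilde P\Delta_{\ret,\adv}$, and we set
$S=S_{\ret}-S_{\adv}$. We have
$\WF(\Delta_{\ret,\adv})=C_{\ret,\adv}$ \cite[Theorem 1.1]{fewster}, hence
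$\WF(S_{\ret,\adv})\subset C_{\ret,\adv}$.

For $\rho\sim\rho'$ let $\Jc(\rho,\rho'):E_y\to E_x$ be the parallel
transport of $\nabla$ along the null geodesic. For any $\rho$, null or not,
let $\Jc(\rho,\rho)=\Eins$. In both cases we define
\begin{equation}
 L(\rho,\rho')=p(\rho)\,\Jc(\rho,\rho')\in E_x\otimes E_y^*.
\end{equation}
The standard example is $P=-i\nslash+m$, $\tilde P=i\nslash+m$ in four
dimensions. There $N=4$, $p=\xislash$, and $\nabla$ is the spin connection.

For the quantum theory, $P$ is assumed to be formally self-adjoint for a
nondegenerate hermitian form on $E$. The fields $\psi$ and $\bpsi$ take
values in $E$ and $E^*$ and are adjoint to each other with respect to this
form. They solve the field equations and satisfy
\[
 \{\psi(x),\bpsi(y)\}=\kappa S(x,y),\qquad \{\psi,\psi\}=\{\bpsi,\bpsi\}=0,
\]
where $\kappa=\pm i$ depends on conventions.

\subsection{Hadamard states and their correlation functions}

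A state $\omega$ is a normalized positive functional on the field algebra
whose $k$ point functions are distributions. Put
\[
 \omega^+(x,y)=\omega(\psi(x)\bpsi(y)),\qquad
 \omega^-(x,y)=\omega(\bpsi(y)\psi(x)).
\]
We call $\omega$ a Hadamard state if $\WF(\omega^\pm)\subset C^\pm$. For the
equivalence with the Hadamard series see \cite{hollands,sv}, and for
existence see \cite{is,fewster2}. The Feynman and anti-Feynman propagators
of such a state are
\[
 \omega^F=\omega^++\kappa S_{\adv},\qquad
 \omega^{\bar F}=\omega^+-\kappa S_{\ret}.
\]
Since $\omega^++\omega^-=\kappa S$, the following congruences hold:
\begin{equation}\label{table}
\begin{array}{l|cccc}
 &\omega^+&\omega^-&\omega^F&\omega^{\bar F}\\ \hline
 \text{on }\Nc^+\times\Nc^+&\kappa S&0&\kappa S_{\ret}&-\kappa S_{\adv}\\
 \text{on }\Nc^-\times\Nc^-&0&\kappa S&\kappa S_{\adv}&-\kappa S_{\ret}
\end{array}
\end{equation}
It follows that $\WF(\omega^F)\subset C^F$ and
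$\WF(\omega^{\bar F})\subset C^{\bar F}$, where
\begin{align*}
 C^F&=\{\rho=\rho'\}\cup(C^+\cap C_{\ret})\cup(C^-\cap C_{\adv}),\\
 C^{\bar F}&=\{\rho=\rho'\}\cup(C^+\cap C_{\adv})\cup(C^-\cap C_{\ret}).
\end{align*}

Consider a Wightman function $W=\omega(\Psi_1(z_1)\cdots\Psi_k(z_k))$, where
each $\Psi_i$ is $\psi$ or $\bpsi$. A \emph{pair} $(i,j)$ consists of a
$\psi$-index $i$ and a $\bpsi$-index $j$. Its kernel is $K_{ij}=\omega^+$ if
$i<j$, and $K_{ij}=-\omega^-$ if $i>j$. Wick's formula reads
\begin{equation}\label{wick}
 W=\sum_\pi\sgn(\pi)\Bigl(\bigotimes_{(i,j)\in\pi}K_{ij}(z_i,z_j)\Bigr)
   \otimes f_{R(\pi)}.
\end{equation}
Here $\pi$ runs over all sets of disjoint pairs, $R(\pi)$ is the list of
unpaired indices, and $\sgn(\pi)$ is the sign of the permutation
$(i_1,j_1,i_2,j_2,\dots,R(\pi))$. Starting from $f_\emptyset=1$, this
formula defines the normal ordered functions $f_R$ recursively. The
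following is Sanders' theorem \cite{sanders}, and we recall his argument.

\begin{thm}\label{smooth}
In a Hadamard state all $f_R$ are smooth.
\end{thm}

\begin{proof}
Say that a distribution has property $(*)$ if, at each point of its wave
front set, the first covector is zero or in $\Nc^+$, and the last is zero or
in $\Nc^-$. In the inequality
\[
 |\omega(\Psi_1(h)X)|^2\le\omega(\Psi_1(h)\Psi_1(h)^*)\,\omega(X^*X)
\]
take localized plane waves as test sections, with $X$ the product of the
other fields. The first factor on the right is a value of $\omega^\pm$, and
it decreases rapidly in directions outside $\Nc^+$. The second grows at most
polynomially. Together with the same estimate for the last field, this gives
$(*)$ for $W$.

By induction on $k$, the terms of (\ref{wick}) with $\pi\ne\emptyset$ have
property $(*)$, and hence so does $f_{(1,\dots,k)}$. This function changes
sign when two fields are exchanged together with their arguments, because
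the anticommutators are accounted for by the $K_{ij}$. Each of its covectors
can therefore be moved to the first and to the last place, and must vanish.
\end{proof}

\begin{defi}
Divide $1,\dots,k$ into consecutive \emph{blocks}, and declare each block
time-ordered or anti-time-ordered. The corresponding \emph{correlation
function} $W$ is given by (\ref{wick}) with the same $f_R$, where $K_{ij}$ is
replaced by $\omega^F$ for pairs inside a time-ordered block, and by
$\omega^{\bar F}$ for pairs inside an anti-time-ordered block.
\end{defi}

This is the usual expectation value of a product of time-ordered and
anti-time-ordered products. Blocks of length one give the Wightman
functions, and a single time-ordered block gives the time-ordered functions.

\section{Microlocal analysis}

\subsection{The polarization set}

All pseudo-differential operators are classical and properly supported. The
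inverse of an elliptic operator means a microlocal parametrix.

\begin{defi}
Let $u$ be a distributional section of a vector bundle over a manifold $X$,
and $\rho\in T^*X\setminus\mathbf 0$. Then $F_\rho(u)$ is the intersection
of the spaces $\ker a(\rho)$, where $a$ runs over the principal symbols of
all scalar-valued operators $A$ of order zero for which $Au$ is smooth. The
polarization set $\WF_{pol}(u)$ is the union of the fibres $F_\rho(u)$.
\end{defi}

Composition with a microlocal cutoff shows that it is enough to require
$Au\equiv0$ at $\rho$. We use the following facts from
\cite[section 2]{dencker}. The polarization set is closed, and
$F_\rho(u)\neq0$ if and only if $\rho\in\WF(u)$. For a system $A$ one has
\[
 a(\rho)F_\rho(u)\subset F_\rho(Au),
\]
with equality if $a(\rho)$ is invertible.

An operator that acts on one factor of a product manifold is microlocally a
pseudo-differential operator on the product wherever the covector in that
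factor is nonzero \cite[Theorem 18.1.35]{hoermander}. We apply such
operators only at points of this kind. We also use the standard fact that
$\WF(u\otimes v)$ lies in the product of $\WF(u)\cup\mathbf 0$ and
$\WF(v)\cup\mathbf 0$.

Two results on Green operators will be quoted.

\begin{thm}\label{quoted}
\begin{enumerate}
\item {\rm\cite[Theorem 1.1]{fewster}} For $\rho\sim\rho'$,
 \[ F_{(\rho,\rho')}(\Delta_{\ret}-\Delta_{\adv})=\C\,\Jc(\rho,\rho'). \]
\item {\rm\cite[Theorem 6.5.3]{dh}} The difference of the retarded and
 advanced Green operators of the scalar wave operator $\square_g$ is a
 Lagrangian distribution associated with $C^+\cup C^-$. It is
 non-characteristic at every point of this set.
\end{enumerate}
\end{thm}

\subsection{Tensor products}

A correlation function can be singular at covectors that vanish in some of
the arguments. To describe these points we extend $F$ to the zero section.

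\begin{defi}
For a distributional section $v$ and a point $z$, let $F_{(z,0)}(v)$ be the
intersection of the spaces $\ker c(z)$, taken over all smooth sections $c$
of the dual bundle with $c\cdot v=0$ near $z$.
\end{defi}

This space is nonzero exactly when $z\in\operatorname{supp}v$. If $v$ is
smooth near $z$ and $v(z)\ne0$, it is the line $\C v(z)$.

\begin{thm}\label{tensor}
Let $u$ and $v$ be distributional sections over $X$ and $Y$, and let
$\rho\in T^*X\setminus\mathbf 0$, $\sigma\in T^*Y$. Then
\[
 F_{(\rho,\sigma)}(u\otimes v)\subset F_\rho(u)\otimes F_\sigma(v).
\]
Equality holds if $\sigma$ is a zero covector.
\end{thm}

\begin{proof}
If $Au$ is smooth, then $(A\otimes\Eins)(u\otimes v)\equiv0$ at
$(\rho,\sigma)$, so $a(\rho)\otimes\Eins$ annihilates the left hand side.
The same holds in the second factor, with multiplication operators if
$\sigma$ is zero. This proves the inclusion.

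Now let $\rho=(x_0,\xi_0)$ and $\sigma=(z_0,0)$, and let $A$ be of order
zero with $A(u\otimes v)$ smooth. After inserting cutoffs we may assume that
$u$ and $v$ have compact support in coordinate patches and that
$A=a(x,z,D_x,D_z)$. For a test function $\phi$ on $Y$ we have
\[
 \int\phi(z)A(u\otimes v)\,dz=b(x,D_x)u,
\]
where, with $d=\dim Y$,
\[
 b(x,\xi)w=(2\pi)^{-d}\int\Bigl(\int e^{iz\zeta}\phi(z)a(x,z,\xi,\zeta)\,dz
 \Bigr)(w\otimes\widehat v(\zeta))\,d\zeta .
\]
The inner integral and its derivatives decrease rapidly in $\zeta$,
uniformly in $\xi$, while $\widehat v$ grows at most polynomially. The
region $|\zeta|\ge|\xi|/2$ therefore contributes a symbol of order
$-\infty$. In the remaining region we expand $a$ at $\zeta=0$. Each power of
$\zeta$ lowers the order in $\xi$ by one, also in the Taylor remainder. So
$b$ is a classical symbol of order zero, with leading term
\[
 b_0(x,\xi)w=\int\phi(z)\,a_0(x,z,\xi,0)(w\otimes v(z))\,dz .
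\]
Let $w\in F_\rho(u)$. As $b(x,D_x)u$ is smooth, $b_0(\rho)w=0$ for every
$\phi$. This says that $c(z)=a_0(x_0,z,\xi_0,0)(w\otimes\cdot\,)$ annihilates
$v$ near $z_0$. Hence $a_0(\rho,\sigma)$ vanishes on
$w\otimes F_\sigma(v)$, which gives the reverse inclusion.
\end{proof}

\subsection{A normal form for the propagators}

Write $V=\C^N=V_0\oplus V_1$ with $\dim V_0=r$, and let $\Pi_0$ and $\Pi_1$
be the two projections. Fix a scalar elliptic operator $\Lambda$ of order
two with positive symbol, and put $Q=\Lambda^{-1}\square_g$. Let $G_{\ret}$
and $G_{\adv}$ be the Green operators of $\square_g$, composed on the right
with $\Lambda$. Then $Q$ has order zero, its principal symbol vanishes simply
on $\Nc$, and $QG_\bullet\equiv G_\bullet Q\equiv\delta$ for
$\bullet=\ret,\adv$.

The next theorem rests on the reduction that Dencker used to prove his
propagation theorem \cite{dencker}; see also \cite{is}. We need it along a
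whole arc, and include the proof.

\begin{thm}\label{normal}
Let $\Gamma$ be a compact arc of a bicharacteristic. There are operators
$A$, from $V$-valued functions to sections of $E$, and $B$, in the opposite
direction, which are elliptic on $\Gamma$ and satisfy
\begin{equation}\label{nf}
 A^{-1}S_\bullet B^{-1}\equiv G_\bullet\Pi_0+\delta\,\Pi_1
 \quad\text{on }\Gamma\times\Gamma,\qquad\bullet=\ret,\adv .
\end{equation}
For $\rho,\rho'\in\Gamma$ their principal symbols satisfy
$b(\rho)p(\rho)a(\rho)=\Pi_1$, and $L(\rho,\rho')$ is a nonzero multiple of
$a(\rho)\Pi_0b(\rho')$.
\end{thm}

\begin{proof}
Prolong $\Gamma$ slightly at both ends. It embeds in the cosphere bundle, so
it has a conic neighbourhood which is a flow box for the vector field
$|\xi|H_{\sigma(Q)}$. We work in this neighbourhood and shrink it
transversally when necessary.

On $\Nc$ we have $\im p\subset\ker p$. Differentiating $p^2=q\Eins$ along a
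vector $Y$ with $Yq\neq0$ gives $p\,(Yp)w=(Yq)w$ for $w\in\ker p$. Hence
$\ker p=\im p$ has dimension $r$, and $Yp$ induces an isomorphism from
$\ker p$ onto the cokernel of $p$.

Choose elliptic factors on both sides which give $P$ order zero and
principal symbol $\Pi_1$ on $\Nc$. The $V_1$ block is then elliptic, and
block elimination reduces the operator to $\operatorname{diag}(P_0,\Eins)$.
The principal symbol of $P_0$ vanishes on $\Nc$ and has an invertible
transversal derivative there. After multiplication by one more elliptic
factor we have $P_0=Q\Eins+R$, with $R$ of order $-1$.

Next we solve $(Q+R)C\equiv CQ$ for an operator $C$ of order zero. The
homogeneous terms $c_0,c_{-1},\dots$ of its symbol have to satisfy
\[
 -iH_{\sigma(Q)}c_{-j}+\sigma(R)c_{-j}=e_j,
\]
where $e_0=0$ and $e_j$ is determined by the earlier terms. These are linear
ordinary differential equations in the flow box. If $c_0=\Eins$ on a conic
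transversal, then $c_0$ is invertible everywhere. Conjugating by $C$ and
collecting all factors, we obtain
\[
 BPA\equiv Q\Pi_0+\Pi_1\quad\text{near }\Gamma .
\]

Let $T$ be the difference of the two sides of (\ref{nf}) for
$\bullet=\ret$. Then $(Q\Pi_0+\Pi_1)T\equiv0$ near $\Gamma\times\Gamma$. So
$\Pi_1T\equiv0$ and $Q\,\Pi_0T\equiv0$ there. Since $\WF(T)\subset C_{\ret}$,
we have $T\equiv0$ at $(\rho,\rho')$ whenever $\rho$ is strictly earlier
than $\rho'$. The scalar theorem on the propagation of singularities
\cite{dh}, applied to $Q$ in the first variable, extends this to all
$\rho\in\Gamma$. The advanced case follows by reversing time.

Subtracting the two cases of (\ref{nf}) gives
\begin{equation}\label{Snf}
 S\equiv A\,(G_{\ret}-G_{\adv})\Pi_0\,B\quad\text{on }\Gamma\times\Gamma,
\end{equation}
so $F_{(\rho,\rho')}(S)\subset\C\,a(\rho)\Pi_0b(\rho')$. On the other hand
$S=\tilde P(\Delta_{\ret}-\Delta_{\adv})$. By theorem~\ref{quoted}.1 this
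fibre contains the nonzero vector $L(\rho,\rho')$.
\end{proof}

\section{Singularity structure of the correlation functions}

\subsection{Dirac field}

We first describe the vectors that occur. For an invertible endomorphism $p$
of an $N$-dimensional space put
\begin{equation}\label{theta}
 \Theta_\ell(p)=\det p\cdot(p^{-1})^{\otimes\ell}\circ\mathrm{Alt},
\end{equation}
where $\mathrm{Alt}$ is the projection onto the antisymmetric tensors of
degree $\ell$. By Jacobi's formula, the entries of $\Theta_\ell(p)$ are
constant multiples of the minors of $p$ of size $N-\ell$. We use this
polynomial expression to define $\Theta_\ell(p)$ for all $p$. In four
dimensions, up to constants,
\[
 \Theta_3(\xislash)^{a_1a_2a_3}_{b_1b_2b_3}
  =\epsilon^{a_1a_2a_3a}\epsilon_{b_1b_2b_3b}\,\xislash^{\,b}{}_a,\qquad
 \Theta_4(\xislash)^{a_1\dots a_4}_{b_1\dots b_4}
  =\epsilon^{a_1\dots a_4}\epsilon_{b_1\dots b_4}.
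\]

Fix a correlation function $W$ and a point
$Z=(z_1,\zeta_1;\dots;z_k,\zeta_k)$ of $T^*\Mf^k\setminus\mathbf 0$. Call an
index $i$ \emph{active} if $\zeta_i\neq0$. For an active index put
$\rho_i=(z_i,\zeta_i)$ if $\Psi_i=\psi$, and $\rho_i=(z_i,-\zeta_i)$ if
$\Psi_i=\bpsi$.

\begin{defi}
A pair $(i,j)$ of active indices is \emph{admissible} if $(\rho_i,\rho_j)$
lies in $C^+$, $C^-$, $C^F$ or $C^{\bar F}$, according as $K_{ij}$ is
$\omega^+$, $-\omega^-$, $\omega^F$ or $\omega^{\bar F}$. Its value is
$L(\rho_i,\rho_j)$.

A \emph{vertex} is a set of $\ell$ active $\psi$-indices and $\ell$ active
$\bpsi$-indices, with $r<\ell\le N$, which lie in one block and all have the
same $\rho_i=\rho\in\Nc$. Its value is $\Theta_\ell(p(\rho))$.

A \emph{diagram} is a partition of the active indices into admissible pairs
and vertices. Its value is the tensor product of the values of its parts.
The linear span of the values of all diagrams is denoted by $\Dc(Z)$.
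\end{defi}

The main result is the following.

\begin{thm}\label{main}
Let $W$ be any correlation function of the free Dirac field in any Hadamard
state on a globally hyperbolic spacetime, and let
$Z\in T^*\Mf^k\setminus\mathbf 0$. Let $W'$ be the correlation function
obtained by deleting the active fields, and $z'$ the list of the remaining
points. Then the fibre of $\WF_{pol}(W)$ over $Z$ is
\begin{equation}
 F_Z(W)=\Dc(Z)\otimes F_{(z',0)}(W').
\end{equation}
If all indices are active, the second factor is $\C$, and the fibre does not
depend on the state.
\end{thm}

Every diagram has a nonzero value, and a vertex can be split into admissible
pairs. So the theorem also gives the exact wave front set: $Z\in\WF(W)$ if
and only if the active indices can be partitioned into admissible pairs and
$z'\in\operatorname{supp}W'$.

For $k=2$ there are no vertices, and we obtain the next statement.

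\begin{thm}\label{two}
The wave front sets of $\omega^\pm$, $\omega^F$, $\omega^{\bar F}$,
$S_{\ret}$ and $S_{\adv}$ are $C^\pm$, $C^F$, $C^{\bar F}$, $C_{\ret}$ and
$C_{\adv}$. Over each of their points $(\rho,\rho')$ the fibre of the
polarization set is $\C\,L(\rho,\rho')$. In particular, over the diagonal the
Feynman propagator has the fibre $\C\,\xislash$ for every $\xi\ne0$, null or
not.
\end{thm}

The claim for $S_{\ret}$ and $S_{\adv}$ follows because, at each point of
their wave front sets, they are congruent to a nonzero multiple of
$\omega^F$ or $\omega^{\bar F}$; see (\ref{table}) for the null points. The
case of $\omega^\pm$ is the theorem of Kratzert and Hollands. The last
sentence is the statement that Kratzert expected.

\medskip
The proof of theorem~\ref{main} needs two algebraic results. They use
Schur--Weyl duality, highest weight theory and the first fundamental theorem
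for the general linear group, all of which can be found in \cite{gw}.

Put $\theta_\ell=\Theta_\ell(\Pi_1)$ for $r<\ell\le N$. Inserting
$t\Pi_0+\Pi_1$ in (\ref{theta}) and letting $t\to0$ shows that $\theta_\ell$
is $\mathrm{Alt}$, followed by the projection of $\bigwedge^\ell V$ onto the
summand $\bigwedge^rV_0\wedge\bigwedge^{\ell-r}V_1$.

For finite sets $I$ and $\bar I$, let $H(I,\bar I)$ be the space of all
$w\in\Hom(V^{\otimes\bar I},V^{\otimes I})$ such that
\begin{equation}\label{ward}
 \sum_{i\in I}\alpha_i\,w=0,\qquad w\sum_{j\in\bar I}\beta_j=0,\qquad
 \sum_{i\in I}\tau_i\,w=w\sum_{j\in\bar I}\tau_j
\end{equation}
for all $\alpha\in\Hom(V_1,V_0)$, $\beta\in\Hom(V_0,V_1)$ and
$\tau\in\End(V_1)$. These maps are extended by zero to $V$, and a subscript
indicates the tensor factor on which they act.

\begin{thm}\label{local}
The space $H(I,\bar I)$ is spanned by the tensors
$\theta_{\ell_1}\otimes\dots\otimes\theta_{\ell_s}\otimes h$, with $s\ge0$
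and the factors in arbitrary positions. Here $h$ is any linear map between
the tensor powers of $V_0$ in the remaining positions, extended by zero.
\end{thm}

\begin{proof}
Let $H'$ be the span of these tensors. Each factor $\theta_\ell$ or $h$
satisfies (\ref{ward}) in its own indices, so $H'\subset H(I,\bar I)$.

By Schur--Weyl duality, $V^{\otimes\bar I}=\bigoplus V^\lambda\otimes
M^\lambda$ and $V^{\otimes I}=\bigoplus V^\mu\otimes M^\mu$. The sums run
over Young diagrams with at most $N$ rows, and $V^\lambda$ and $M^\lambda$
are the irreducible modules of $\GL(V)$ and of the symmetric group. Write
$\lambda'$ for the first $r$ rows of $\lambda$ and $\lambda''$ for the
others.

By highest weight theory, the subspace of $V^\mu$ annihilated by all $\alpha$
is the irreducible $\GL(V_0)\times\GL(V_1)$ module
$V_0^{\mu'}\otimes V_1^{\mu''}$. Likewise the quotient of $V^\lambda$ by the
images of all $\beta$ is $V_0^{\lambda'}\otimes V_1^{\lambda''}$. Schur's
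lemma, applied to the last condition in (\ref{ward}), gives
\begin{equation}\label{dec}
 H(I,\bar I)\cong\bigoplus_{\lambda''=\mu''}
 \Hom(V_0^{\lambda'},V_0^{\mu'})\otimes\Hom(M^\lambda,M^\mu).
\end{equation}
Let two copies of $\GL(V_0)$ and the two symmetric groups act from the left
and from the right. The summands of (\ref{dec}) are irreducible and pairwise
inequivalent under this action. The space $H'$ is stable, because
$\GL(V_0)$ multiplies $\theta_\ell$ by the determinant from either side. It
therefore suffices to find, for each summand, an element of $H'$ with a
nonzero component in it.

If $\lambda''=\mu''$, then $\lambda$ and $\mu$ have the same columns of
length greater than $r$, say of lengths $\ell_1,\dots,\ell_s$. Let
$e_1,\dots,e_N$ be a basis adapted to $V_0\oplus V_1$. The tensor product of
the vectors $e_1\wedge\dots\wedge e_\ell$ over the columns of $\lambda$ is a
highest weight vector $v_\lambda$ of weight $\lambda$. We can write
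$v_\lambda=v\otimes v'_\lambda$ and $v_\mu=v\otimes v'_\mu$, where $v$ comes
from the long columns and the primed vectors are tensors over $V_0$. Choose
$h$ with $hv'_\lambda=v'_\mu$. Then
$\theta_{\ell_1}\otimes\dots\otimes\theta_{\ell_s}\otimes h$ maps $v_\lambda$
to $v_\mu$, so its $(\lambda,\mu)$ component is nonzero.
\end{proof}

The second result combines these conditions with an ordering of the indices.
Let the indices be divided into \emph{clusters} $c=1,\dots,\nu$. Let $I_c$
and $\bar I_c$ be the $\psi$-indices and $\bpsi$-indices of cluster $c$, and
$c(i)$ the cluster of the index $i$. Put
\[
 T=\bigotimes_c\Hom(V^{\otimes\bar I_c},V^{\otimes I_c}).
\]
A \emph{model diagram} is a partition of the indices into pairs $(i,j)$ with
$c(i)\ge c(j)$, which carry $\Pi_0$, and vertices inside single clusters,
which carry $\theta_\ell$. We identify it with the resulting tensor in $T$.

\begin{thm}\label{global}
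Suppose that $w\in T$ has the following properties.
\begin{enumerate}
\item It is a linear combination of tensors
 $\bigotimes_{(i,j)\in\pi}\Pi_{\epsilon(i,j)}$. Here $\pi$ is a complete
 pairing with $c(i)\geq c(j)$ for all its pairs, and $\epsilon(i,j)=0$
 unless $c(i)=c(j)$.
\item It satisfies {\rm(\ref{ward})} in the indices of each cluster.
\end{enumerate}
Then $w$ is a linear combination of model diagrams.
\end{thm}

\begin{proof}
Let the group $\mathcal G=\GL(V_0)^\nu$ act on $T$, with the factor $g_c$
acting on the indices of cluster $c$ and trivially on $V_1$. Let it act on
$h=(h_1,\dots,h_{\nu-1})\in\End(V_0)^{\nu-1}$ by
$h_c\mapsto g_{c+1}h_cg_c^{-1}$.

In each tensor of property 1, replace the factor $\Pi_0$ of a pair $(i,j)$
by $h_{c(i)-1}\cdots h_{c(j)}$, where the empty product is $\Pi_0$. This
yields an equivariant polynomial map $f:\End(V_0)^{\nu-1}\to T$ with
$f(\Eins,\dots,\Eins)=w$.

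For a family $\mathcal V$ of disjoint vertices, each inside a cluster, let
$U_{\mathcal V}$ be the tensor product of copies of $V_0$ and $V_0^*$ over
the remaining $\psi$-indices and $\bpsi$-indices. Tensoring with the
$\theta_\ell$ of $\mathcal V$ defines an equivariant linear map
\[
 \Phi:\bigoplus_{\mathcal V}U_{\mathcal V}\to T .
\]
By property 2 and theorem~\ref{local}, $w$ lies in
$\bigotimes_cH(I_c,\bar I_c)=\im\Phi$. Since $\mathcal G$ is reductive, there
is an equivariant linear map $\chi:T\to\bigoplus U_{\mathcal V}$ such that
$\Phi\chi$ is the identity on $\im\Phi$.

Each component of $\chi f$ is an equivariant polynomial map with values in
some $U_{\mathcal V}$. We describe such maps by the argument familiar from
invariants of quivers \cite{lp}. Split the map into parts homogeneous in
each $h_c$, and polarize. The first fundamental theorem, applied to each
factor of $\mathcal G$, expresses each part as a combination of complete
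contractions. Since $h_c$ leads from cluster $c$ to cluster $c+1$, no closed
chain of contractions can occur. Every chain thus leads from a
$\bpsi$-index $j$ to a $\psi$-index $i$ with $c(i)\ge c(j)$, and contributes
$h_{c(i)-1}\cdots h_{c(j)}$. Setting all $h_c=\Eins$ shows that
$w=\Phi\chi f(\Eins,\dots,\Eins)$ is a combination of model diagrams.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
\emph{Reduction to the active indices.}
The $f_R$ are smooth, and $\WF(K_{ij})$ contains no point at which exactly
one covector vanishes. A term of (\ref{wick}) is therefore congruent to zero
at $Z$ unless every active index belongs to an admissible pair. Summing the
terms in which the active indices are paired among themselves, we get
\[
 W\equiv\pm\,u\otimes W'\ \text{ at }Z,\qquad
 u=\sum_\pi\sgn(\pi)\bigotimes_{(i,j)\in\pi}K_{ij},
\]
where $\pi$ runs over the complete pairings of the active indices. By
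theorem~\ref{tensor} it remains to prove $F_Z(u)=\Dc(Z)$ at all points $Z$
without zero covectors. At such a point only admissible pairings contribute
to $u$.

\medskip\noindent\emph{The inclusion $F_Z(u)\subset\Dc(Z)$.}
Put two indices in the same class if $\rho_i=\rho_j$ or $\rho_i\sim\rho_j$.
Admissible pairs and vertices lie inside classes. So $u$ is congruent, up to
sign, to a tensor product over the classes, and $\Dc(Z)$ factorizes in the
same way. By theorem~\ref{tensor} we may assume that there is only one class.

Suppose first that all $\rho_i$ equal one point $\rho\notin\Nc$. Then an
admissible pair lies inside a block and satisfies
$PK_{ij}=\pm\kappa\,\delta\Eins$. Apply $P$, which is elliptic at $\rho$, in
all $\psi$-variables. In a local frame the result is congruent to a
distribution with values in the span of the constant tensors
$\bigotimes_{(i,j)\in\pi}\Eins$, with $\pi$ admissible. Its polarization
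vectors lie in this span. Since $p^{-1}=p/q$, the inclusion follows.

Now suppose that all $\rho_i$ lie on a compact arc $\Gamma$ of a
bicharacteristic. Define a cluster as a maximal set of indices in one block
with the same $\rho_i$. If $\Gamma\subset\Nc^+$, number the clusters so that
the number increases
\begin{itemize}
\item from a block to the blocks on its left,
\item towards the future inside a time-ordered block,
\item towards the past inside an anti-time-ordered block.
\end{itemize}
If $\Gamma\subset\Nc^-$, take the reverse order. In both cases $(i,j)$ is
admissible if and only if $c(i)\ge c(j)$.

Take $A$ and $B$ from theorem~\ref{normal}. Apply $A^{-1}$ from the left in
all $\psi$-variables and $B^{-1}$ from the right in all $\bpsi$-variables. By
(\ref{table}) and (\ref{nf}), this turns $u$ into a distribution congruent at
$Z$ to
\[
 \tilde u=\sum_{\pi\text{ admissible}}\sgn(\pi)
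 \bigotimes_{(i,j)\in\pi}\tilde K_{ij},\qquad
 \tilde K_{ij}=k_{ij}\Pi_0+d_{ij}\,\delta\,\Pi_1 .
\]
Here $k_{ij}$ is a multiple of $G_{\ret}$, $G_{\adv}$ or
$G_{\ret}-G_{\adv}$, the $d_{ij}$ are constants, and
\begin{equation}\label{kd}
 Qk_{ij}\equiv k_{ij}Q\equiv d_{ij}\,\delta\quad\text{at }(\rho_i,\rho_j).
\end{equation}
We can take $d_{ij}=0$ unless $c(i)=c(j)$. Indeed, for different blocks
$K_{ij}$ is congruent to a multiple of $S$, and for $\rho_i\neq\rho_j$ we have
$\delta\equiv0$ at $(\rho_i,\rho_j)$.

Let $w\in F_Z(\tilde u)$. The distribution $\tilde u$ takes its values in the
fixed subspace described in property 1 of theorem~\ref{global}, so $w$ has
that property. To obtain property 2, take $\alpha,\beta,\tau$ as in
(\ref{ward}) and form the operators of order zero
\[
 X=\alpha+\beta Q+\tau,\qquad Y=\alpha Q+\beta+\tau .
\]
From (\ref{kd}) we get
\[
 X\tilde K_{ij}\equiv d_{ij}\,\delta\,(\alpha+\beta+\tau)\equiv\tilde K_{ij}Y
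 \quad\text{at }(\rho_i,\rho_j).
\]
This implies, for every cluster $c$, the Ward identity
\begin{equation}\label{wardop}
 \sum_{i\in I_c}X_i\,\tilde u-\tilde u\sum_{j\in\bar I_c}Y_j\equiv0
 \quad\text{at }Z .
\end{equation}
In fact it holds for each $\pi$ separately. A pair inside $c$ contributes
equally to both sums, and a pair with only one index in $c$ has $d_{ij}=0$.
The principal symbol of $Q$ vanishes at all $\rho_i$, so the principal
symbols of $X$ and $Y$ there are $\alpha+\tau$ and $\beta+\tau$. Taking
$\alpha$, $\beta$ and $\tau$ one at a time in (\ref{wardop}), we find that
$w$ satisfies (\ref{ward}) in each cluster.

By theorem~\ref{global}, $w$ is a combination of model diagrams. We return
to $u$ by applying $a(\rho_i)$ and $b(\rho_j)$. By theorem~\ref{normal},
$\Pi_0$ becomes a nonzero multiple of $L(\rho_i,\rho_j)$. Since $bpa=\Pi_1$,
formula (\ref{theta}) and continuity show that $\theta_\ell$ becomes a
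nonzero multiple of $\Theta_\ell(p)$. This proves the inclusion.

\medskip\noindent\emph{The inclusion $\Dc(Z)\subset F_Z(u)$.}
We first treat a diagram without vertices, that is, an admissible pairing
$\pi$. We move $Z$ to an arbitrarily close point $Z'$ in two steps. Each pair
of $\pi$ that lies inside a block and has $\rho_i=\rho_j\in\Nc$ is moved to
a common non-null covector. Then the two covectors of each pair are
multiplied by a common factor close to $1$. Two given pairs belong to one
class for at most one ratio of their factors, so we can arrange that the
classes at $Z'$ are exactly the pairs of $\pi$. Then $\pi$ is the only
diagram at $Z'$, and $u\equiv\pm\bigotimes_\pi K_{ij}$ there.

At its new point, each $K_{ij}$ is congruent to a nonzero multiple either of
a parametrix of $P$ at an elliptic point, or of $S$. In both cases it has a
matrix entry which is a non-characteristic Lagrangian distribution. For $S$
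this follows from (\ref{Snf}) and theorem~\ref{quoted}.2. Near a point
without zero covectors, the tensor product of these entries is again a
non-characteristic Lagrangian distribution: the phase functions add, and the
product of the amplitudes is an elliptic symbol where all phase variables
have comparable size. Hence $Z'\in\WF(u)$.

By the first inclusion, $F_{Z'}(u)$ is now the line spanned by the value of
$\pi$ at $Z'$. This value tends to the value of $\pi$ at $Z$ as $Z'\to Z$.
Since the polarization set is closed, the latter lies in $F_Z(u)$.

Finally consider a diagram with vertices. Move all covectors of each vertex
from $\rho$ to a common non-null covector $\rho'$ nearby. At the new point
$Z'$ every pairing inside a former vertex is admissible. By what we have just
shown, $F_{Z'}(u)$ contains the values of all these pairings, tensored with
the values of the other pairs. The alternating sum over the pairings of one
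vertex is a nonzero multiple of $p(\rho')^{\otimes\ell}\circ\mathrm{Alt}$.
As $p^{-1}=p/q$, it is a nonzero multiple of $\Theta_\ell(p(\rho'))$. So
$F_{Z'}(u)$ contains the value of the diagram with $\Theta_\ell(p(\rho'))$ in
place of $\Theta_\ell(p(\rho))$. Letting $\rho'\to\rho$ and using closedness
once more completes the proof.
\end{proof}

The dimensions of the fibres can be read off from the proof. Put
\[
 d(s,n)=\sum_\lambda(\dim M^\lambda)^2,
\]
where $\lambda$ runs over the Young diagrams with $s$ boxes and at most $n$
rows.

\begin{example}
Let $W=\omega(\psi(x_1)\cdots\psi(x_s)\bpsi(y_1)\cdots\bpsi(y_s))$, and let
all $\rho_i$ lie on one bicharacteristic in $\Nc^+$. All $s!$ pairings are
admissible and there are no vertices. The model diagrams are the permutation
operators on $V_0^{\otimes s}$, so the fibre has dimension $d(s,r)$. In four
dimensions these are the Catalan numbers $1,2,5,14,42,\dots$
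\end{example}

\begin{example}
Let $W$ be the time-ordered function of the same fields, and let all
$\rho_i$ equal one point of $\Nc$. There is a single cluster. By
theorem~\ref{local} and the first fundamental theorem, the model diagrams
span the $\GL(V_0)$ invariant part of (\ref{dec}), to which only
$\lambda=\mu$ contributes. The fibre therefore has dimension $d(s,N)$. In
four dimensions this gives $1,2,6,24,119,\dots$

The pairings alone still span only $d(s,r)$ dimensions. So for $s\ge3$ there
are polarization vectors which are not sums of products of two point
polarizations. For $s=3$ the additional vector is $\Theta_3(\xislash)$.
\end{example}

\subsection{Bose fields}

Let $P$ now be normally hyperbolic and formally self-adjoint for a positive
definite hermitian metric on $E$. Let $\psi$ be the charged field with
$[\psi(x),\bpsi(y)]=\kappa S(x,y)$. Hadamard states and correlation functions
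are defined as before, with $\sgn(\pi)$ omitted from (\ref{wick}) and the
kernel $-\omega^-$ replaced by $\omega^-$.

\begin{thm}
Theorems~\ref{main} and~\ref{two} hold for this field, with $L$ replaced by
$\Jc$, $\xislash$ replaced by $\Eins$, and no vertices.
\end{thm}

\begin{proof}
Take $\tilde P=\Eins$, $r=N$ and $V_1=0$. Table (\ref{table}) holds with the
sign of $\omega^-$ reversed, and the $f_R$ in theorem~\ref{smooth} are
symmetric instead of antisymmetric. In theorem~\ref{normal} the operator
$\Lambda^{-1}P$ already has the form $Q\Eins+R$, so the proof starts with
the construction of $C$. Off $\Nc$, $p^{-1}$ is a multiple of $\Eins$. The
proof of theorem~\ref{main} then applies, with (\ref{ward}) empty and the
step concerning vertices omitted.
\end{proof}

\section{Outlook and conclusion}

Theorem~\ref{main} determines the polarization sets of all correlation
functions of the basic fields. The state enters only through the factor
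$F_{(z',0)}(W')$, which belongs to the arguments with zero covector. Where
$W'$ is smooth and nonzero, this factor is just the line through its value.
The rest is fixed by the null geodesics, the parallel transport along them,
and the symbol of the Dirac operator.

The vertices have a simple interpretation. Only $r$ of the $N$ spinor
components propagate along a bicharacteristic, so more than $r$ propagating
lines cannot be antisymmetrized. At coinciding points of a time-ordered
product the contact terms make the other components available as well, and
antisymmetrization is possible for up to $N$ lines.

We have not treated Wick polynomials or renormalized loop diagrams. They
involve pointwise products of propagators, to which the tensor product
arguments above do not apply. We also leave open systems whose
characteristics change multiplicity, as in double refraction, where the
normal form of theorem~\ref{normal} is not available.

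\end{document}
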